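\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mat}{\mathcal{M}_r(\C)}
\newcommand{\gl}{\mathcal{G}l_r(\C)}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\orb}[1]{\mathcal{S}(#1)}
\newcommand{\al}{\Delta_\la}
\newcommand{\ali}{\Delta_\la^\infty}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
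\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{The limit of the iterated $\la$-Aluthge transforms:\\
optimal H\"older exponent and dependence on $\la$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\la\in(0,1)$, the iterates of the transform $\al(U|T|)=|T|^\la U|T|^{1-\la}$ of a complex matrix $T=U|T|$ converge to a normal matrix $\ali(T)$. We prove that $(\la,T)\mapsto\ali(T)$ is locally H\"older continuous on the whole space of matrices. Near an invertible matrix whose largest eigenvalue multiplicity is $m\ge2$, the critical H\"older exponent is exactly $1/(m+1)$. We also prove that this map is $C^\infty$ on every similarity orbit, diagonalizable or not, and we determine all the orbits on which it is independent of $\la$. This proves a conjecture of Antezana, Pujals and Stojanoff.
\end{abstract}

\section{Introduction.}

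Write a complex $r\times r$ matrix in polar form $T=U|T|$, and fix $\la\in(0,1)$. The $\la$-Aluthge transform
\[
\al(T)=|T|^\la U|T|^{1-\la},
\]
which goes back to Aluthge \cite{Al} for $\la=1/2$, has the same eigenvalues as $T$. Convergence of its iterates $\al^n(T)$ was established for $r=2$, $\la=1/2$ by Ando and Yamazaki \cite{AY}, and for eigenvalues of distinct moduli by Huang and Tam \cite{HT}. Antezana, Pujals and Stojanoff \cite{APS1,APS2} proved it for diagonalizable matrices. They showed in \cite{APS2} that the limit $\ali(T)$ is a $C^\infty$ function of $(\la,T)$ when $T$ runs over the similarity orbit of a diagonal matrix, or over the invertible matrices with simple spectrum. They also conjectured that the limit is independent of $\la$ on the orbit of an invertible diagonal matrix $D$ only if $\sigma(D)=\{d_1,d_2\}$ with $|d_1|=|d_2|$.

In \cite{APS3} the same authors proved convergence for every matrix, and continuity of $\ali$ on the invertible matrices. Izumi \cite{Iz} has recently proved convergence for a family of continuous time analogues. We know of no earlier H\"older estimate for $\ali$ where eigenvalues collide, and of no proof of the conjecture.

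This paper studies the two parameter map $(\la,T)\mapsto\ali(T)$ with no assumption on the Jordan form. The results are the following.
\begin{enumerate}
\item Near an invertible matrix whose largest algebraic multiplicity is $m\ge2$, the modulus of continuity $\omega$ of $\ali$ satisfies
\[
c\,\eps^{\frac1{m+1}}|\log\eps|^{-m}\le\omega(\eps)\le C\,\eps^{\frac1{m+1}}|\log\eps|^{1/2}
\]
(Theorem \ref{main}). So every H\"older exponent below $1/(m+1)$ is valid, and none above it. We do not determine the exact power of the logarithm, and the endpoint exponent is left undecided.
\item The map is locally H\"older on all of $(0,1)\times\mat$, singular matrices included (Theorem \ref{global}). There the exponent must depend on $\la$.
\item It is $C^\infty$ on $(0,1)\times\orb T$, where $\orb T$ is the similarity orbit of an arbitrary matrix (Theorem \ref{smooth}).
\item The conjecture of \cite{APS2} is true. More generally, Theorem \ref{rigid} lists all the similarity orbits on which the limit does not depend on $\la$.
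\end{enumerate}

The limit is thus strictly less regular than its eigenvalues, whose exponent is $1/m$. Let us explain why. A perturbation of size $\delta^m$ can split an eigenvalue into pieces at distance $\delta$. The iteration needs about $\delta^{-2}$ steps to make the corresponding eigenspaces orthogonal, and meanwhile they can turn through an angle of order $1/\delta$. So the limit behaves like $\delta e^{i/\delta}$, which moves by $\delta$ when $\delta^m$ moves by $\delta^{m+1}$.

As in \cite{APS3}, we group the eigenvalues into clusters and follow their spectral projections. We replace the stable manifold theorem by two quantitative tools. One is a Lyapunov inequality for these projections; for flows, Lyapunov functions are used in \cite{Iz}. The other, which is the main one, is a polynomial bound for the derivative of $\al^n$ (Theorem \ref{key}).

Section 2 contains the preliminaries. Section 3 states the derivative bound and deduces the H\"older estimates and their optimality. Section 4 deals with smoothness and with the conjecture. The derivative bound is proved in Section 5.

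\section{Preliminaries.}

Let $\mat$ be the algebra of $r\times r$ matrices, $r\ge2$, and $\gl$ its invertible group. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Frobenius norm, $s_1\ge s_2\ge\cdots$ for singular values, and $\wedge^i$ for exterior powers. The polar factor $U$ is always taken unitary, and direct sums of matrices are orthogonal. We abbreviate
\[
T_n=\al^n(T).
\]
In all estimates $\la$ lies in a fixed compact interval $\Lambda=[\la_*,1-\la_*]\subset(0,1)$.

\subsection{$\la$-Aluthge transforms}

The map $\al$ preserves the characteristic polynomial. It commutes with scalar multiples, unitary conjugations, direct sums and exterior powers. On $\gl$ it equals $|T|^\la T|T|^{-\la}$, which is smooth in $(\la,T)$. The Heinz inequality gives $\|\al(T)\|\le\|T\|$ and $\|\al(T)^{-1}\|\le\|T^{-1}\|$. See \cite{AMS,APS2} for background.

\begin{thm}[\cite{APS3}]
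For every $T\in\mat$ and $\la\in(0,1)$, the sequence $T_n$ converges to a normal matrix $\ali(T)$ with the same characteristic polynomial as $T$.
\end{thm}

\begin{prop}\label{basic}
Let $p\ge1$.
\begin{enumerate}
\item $\rk\al(T)^p=\rk T^{p+1}$.
\item If $\|T\|\le1$, then $\|\al(T)^p\|\le\|T^{p+1}\|^{\la_*}$.
\item $(\la,T)\mapsto\al(T)$ is H\"older continuous on $\Lambda\times\{\|T\|\le1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A=|T|$ and $W=T^{p-1}U$, so that $\al(T)^p=A^\la WA^{1-\la}$. Item 1 holds because $A^\la$ has the kernel of $T$ and $UA^{1-\la}$ has its range. For item 2 we use, in the manner of \cite{Ya}, the Heinz inequality $\|A^{\la_*}WA^{\la_*}\|\le\|AWA\|^{\la_*}\|W\|^{1-\la_*}$, together with $\|AWA\|=\|T^{p+1}\|$.

For item 3, note that $A^\la$ and $UA^{1-\la}$ are corners of $f\sm{0&T^*\\T&0}$, with $f(x)=|x|^\la$ and $f(x)=\operatorname{sgn}(x)|x|^{1-\la}$. These functions are H\"older in $x$ and Lipschitz in $\la$. A H\"older function is H\"older on Hermitian matrices of a fixed size, by Jensen's inequality and the identity $\|f(H)-f(H')\|_2^2=\sum|f(x_i)-f(x_j')|^2|\langle u_i,u_j'\rangle|^2$, written in terms of eigenvalues and eigenvectors.
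\end{proof}

We shall also use the refined Young inequality of \cite{KM}:
\begin{equation}\label{young}
\la x^2+(1-\la)y^2-x^{2\la}y^{2-2\la}\ge\la_*(x-y)^2\qquad(x,y\ge0).
\end{equation}

\subsection{Constants}\label{const}

For $\kappa\ge2$, the compact set $\cK_\kappa=\{T\in\gl:\|T\|\le\kappa,\ \|T^{-1}\|\le\kappa\}$ is invariant under $\al$. We work with a set $\cV$ and an integer $m\geq2$ in one of two settings.
\begin{itemize}
\item[(G)] $\cV=\cK_\kappa$ and $m=r$. Here $x\lesssim y$ means $x\le\kappa^ay$, where $a$ depends only on $r$ and $\Lambda$.
\item[(L)] $\cV$ is a sufficiently small closed ball about a matrix $M\in\gl$ whose eigenvalues have algebraic multiplicity at most $m$. Here the implied constants may depend on $M$, $\cV$ and $\Lambda$.
\end{itemize}
The letters $C,c$ denote positive constants with $C\lesssim1$ and $1\lesssim c$. We write $x\asymp y$ if $x\lesssim y\lesssim x$. Every estimate proved in (G) also holds in (L). The polynomial dependence on $\kappa$ is needed only for singular matrices.

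By Cramer's rule, for $T\in\cV$ and $|z|\lesssim1$,
\begin{equation}\label{res}
\|(z-T)^{-1}\|\lesssim|\det(z-T)|^{-1}\lesssim\dist(z,\sigma(T))^{-m}.
\end{equation}
In particular, a perturbation of $T$ of norm $\eps\le1$ has its spectrum within $C\eps^{1/m}$ of $\sigma(T)$.

\subsection{Spectral projections}

Let $\nu(T)$ be the Frobenius norm of the strictly upper triangular part of a Schur form of $T$. Thus $\nu(T)^2=\|T\|_2^2-\sum|\mu_i|^2$, where the $\mu_i$ are the eigenvalues. A Neumann series gives
\begin{equation}\label{res2}
\|(z-T)^{-1}\|\le2/\dist(z,\sigma(T))\quad\text{if }\dist(z,\sigma(T))\ge2\nu(T).
\end{equation}

\begin{lem}\label{nu}
If $T\in\cK_\kappa$, then $\nu(T_n)^2\lesssim1/n$.
\end{lem}

\begin{proof}
In a basis where $|T|=\diag(a_i)$, the entries of $T_1$ are $a_i^\la U_{ij}a_j^{1-\la}$. By \eqref{young},
\[
\nu(T)^2-\nu(T_1)^2\ge\la_*\|[U,|T|]\|_2^2\gtrsim\|[T^*,T]\|_2^2\gtrsim\nu(T)^4 .
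\]
The last step is Henrici's inequality $\nu(T)^4\le\frac{r^3-r}{12}\|[T^*,T]\|_2^2$ from \cite{He}. Applying this to each $T_n$, we see that $\nu(T_n)^{-2}$ increases by at least $c$ at every step.
\end{proof}

Given a partition $\sigma(T)=\sigma'\sqcup\sigma''$, let $E_n$ be the Riesz projection of $T_n$ for $\sigma'$. It converges to the corresponding spectral projection $P$ of $\ali(T)$. With respect to the range of $E_n$ and its orthogonal complement,
\begin{equation}\label{blocks}
E_n=\begin{pmatrix}I&Z_n\\0&0\end{pmatrix},\qquad
T_n=\begin{pmatrix}F_n&H_n\\0&F_n'\end{pmatrix},\qquad H_n=F_nZ_n-Z_nF_n'.
\end{equation}

\begin{lem}\label{drop}
For every $T\in\mat$ with $\|T\|\le\kappa$,
\[
\|Z_n\|_2^2-\|Z_{n+1}\|_2^2\ge\frac{\la_*}{4\kappa^4}\|H_n^*F_n\|_2^2 .
\]
\end{lem}

\begin{proof}
By continuity we may assume that $T_n=UA$ is invertible, where $A=|T_n|=\diag(a_i)$. Put $E=E_n$. Then $E_{n+1}=A^\la EA^{-\la}$, while $AEA^{-1}=U^*EU$ has the same norm as $E$. Apply \eqref{young} to each entry, with $x=a_i/a_j$ and $y=1$:
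\[
\|E\|_2^2-\|E_{n+1}\|_2^2\ge\la_*\|[A,E]A^{-1}\|_2^2\ge\frac{\la_*}{4\kappa^4}\|[A^2,E]\|_2^2 .
\]
Finally, $\|E\|_2^2=\rk E+\|Z_n\|_2^2$, and the lower left block of $[A^2,E]$ is $H_n^*F_n$.
\end{proof}

\begin{prop}\label{decay}
Let $T\in\cK_\kappa$ and $\dist(\sigma',\sigma'')\ge\delta$, where $0<\delta\le2\kappa$. There are $C,c$ such that, for $n\ge C\delta^{-2}$,
\[
\nu(T_n)\le\delta/8\qquad\text{and}\qquad\|Z_n\|+\|E_n-P\|\lesssim\delta^{-2}e^{-c\delta^2n}.
\]
\end{prop}

\begin{proof}
The first assertion is Lemma \ref{nu}. Once it holds, Schur forms of $F_n$ and $F_n'$ give
\[
\delta/8\ge\|H_n\|_2\ge(\delta-2\nu(T_n))\|Z_n\|_2\ge\delta\|Z_n\|_2/2 .
\]
So $\|Z_n\|_2\le1$. Since $\|F_n^{-1}\|\le\kappa$, Lemma \ref{drop} gives $\|Z_{n+1}\|_2\le(1-c\delta^2)\|Z_n\|_2$. It remains to sum the estimates
\[
\|E_{n+1}-E_n\|\lesssim\|[T_n^*T_n,E_n]\|=\|[T_n^*,E_n-E_n^*]T_n\|\lesssim\|Z_n\|.\qedhere
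\]
\end{proof}

\section{H\"older continuity}

\subsection{Main Theorem}

\begin{thm}\label{main}
\begin{enumerate}
\item In either setting (G) or (L), let $\la,\la'\in\Lambda$ and $T,T'\in\cV$ satisfy $|\la-\la'|+\|T-T'\|\le\eps\le1/2$. Then
\[
\|\ali(T)-\Delta_{\la'}^\infty(T')\|\lesssim\eps^{\frac1{m+1}}|\log\eps|^{1/2}.
\]
\item Let $m\ge2$ be the largest algebraic multiplicity of an eigenvalue of $M\in\gl$. Let $\la\in(0,1)$, and let $\cV$ be any neighborhood of $M$. There is $c>0$ such that, for every small $\eps>0$, some $T,T'\in\cV$ satisfy
\[
\|T-T'\|\le\eps\qquad\text{and}\qquad\|\ali(T)-\ali(T')\|\ge c\,\eps^{\frac1{m+1}}|\log\eps|^{-m}.
\]
\end{enumerate}
\end{thm}

For $m=1$ the limit map is smooth near $M$ (see \cite{APS2}, or Theorem \ref{smooth}). Both parts of Theorem \ref{main} rest on the next result. Its proof is independent of Sections 3 and 4, and is deferred to Section \ref{proof}. A dot denotes the derivative along a curve.

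\begin{thm}\label{key}
In either setting, consider a $C^1$ curve in $(0,1)\times\gl$ at a point $(\la,T)\in\Lambda\times\cV$, and put $\eps=|\dot\la|+\|\dot T\|$. For every $n\ge1$ there are matrices $G_n,X_n,B_n$ such that
\[
T_n=G_nTG_n^{-1},\qquad\dot T_n=X_n+[B_n,T_n],
\]
\[
\|G_n\|\,\|G_n^{-1}\|\lesssim n^{\frac{m-1}2},\qquad\|X_n\|\lesssim\eps\,n^{\frac{m-1}2},\qquad\|B_n\|\lesssim\eps\,n^{\frac{m+1}2}.
\]
\end{thm}

We shall use it through the following consequence. If $f$ is holomorphic near $\sigma(T)$, then
\begin{equation}\label{df}
f(T_n)^{\displaystyle\cdot}=[B_n,f(T_n)]+\frac1{2\pi i}\oint f(z)(z-T_n)^{-1}X_n(z-T_n)^{-1}\,dz .
\end{equation}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{main}, item 1]
The limits have norm $\lesssim1$, so we may assume $\eps\le c$. Put
\[
L=|\log\eps|,\qquad\delta_0=\eps^{\frac1{m+1}}L^{1/2},\qquad N=\ali(T),\qquad N'=\Delta^\infty_{\la'}(T').
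\]
Join $(\la,T)$ to $(\la',T')$ by a segment $(\la(t),T(t))$, $0\le t\le1$. In setting (G), $T(t)$ stays in $\cK_{2\kappa}$. By \eqref{res}, $\sigma(T(t))$ stays within $C\eps^{1/m}\le\delta_0/4$ of $\sigma(T)$.

Consider a partition of $\sigma(T)$ into nonempty sets with $\dist(\sigma',\sigma'')\ge\delta\ge\delta_0$. Let $\Gamma$ be the boundary of the $\delta/2$-neighborhood of $\sigma'$, and let $P,P'$ be the spectral projections of $N,N'$ for that neighborhood. We claim that
\begin{equation}\label{PP}
\|P-P'\|\lesssim(\delta_0/\delta)^{m+1}.
\end{equation}
The contour $\Gamma$ has length at most $\pi r\delta$, and its distance to $\sigma(T(t))$ is at least $\delta/4$. Take $n=\lceil CL\delta^{-2}\rceil$ with $C$ large. By Proposition \ref{decay}, the Riesz projection $E_n(t)$ of $T_n(t)$ is within $\eps$ of its limit. By the same proposition and \eqref{res2}, the resolvent of $T_n(t)$ on $\Gamma$ is bounded by $8/\delta$. Hence \eqref{df} gives
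\[
\|\dot E_n\|\lesssim\eps n^{\frac{m+1}2}+\eps\delta^{-1}n^{\frac{m-1}2}\lesssim\eps(L\delta^{-2})^{\frac{m+1}2}=(\delta_0/\delta)^{m+1}.
\]
Integrating in $t$ proves \eqref{PP}.

Call \emph{$\delta$-clusters} the connected components of the graph on $\sigma(T)$ in which points at distance less than $\delta$ are adjacent. Choose a point $z_j$ in each $\delta_0$-cluster. Let $P_j,P_j'$ be the spectral projections of $N,N'$ for the $\delta_0/2$-neighborhood of that cluster. Then $\sum P_j=\sum P_j'=I$, and by normality
\[
\|N-N'\|\lesssim\delta_0+\Big\|\sum_jz_j(P_j-P_j')\Big\|\le\delta_0+\sum_{j\ne k}|z_j-z_k|\,\|P_jP_k'\|.
\]
Fix $j\ne k$ and put $\delta=\max(\delta_0,|z_j-z_k|/r)$. The $\delta$-cluster $\sigma'$ of $z_j$ is a union of $\delta_0$-clusters, and it does not contain $z_k$. For the associated projections, $\|P_jP_k'\|\le\|P(I-P')\|\le\|P-P'\|$. By \eqref{PP}, the $(j,k)$ term is therefore $\lesssim\delta(\delta_0/\delta)^{m+1}\le\delta_0$.
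\end{proof}

\subsection{The lower bound}

We first measure the rotation of the eigenvectors in dimension two. For a nonzero matrix $S$, put $\widehat S=S/\|S\|$.

\begin{lem}\label{two}
Let $F$ be a nonnormal $2\times2$ matrix with eigenvalues $e^{\pm g}$, $g>0$, and with $\|F\|\le2$. Let $S$ and $K$ be the Hermitian and anti-Hermitian parts of $F-(\cosh g)I$, and let $b=\|K\|$. Then $\|S\|^2=\sinh^2g+b^2$ and
\[
\ali(F)=(\cosh g)I+(\sinh g)\,\Sigma,\qquad\Sigma=\cos\theta\,\widehat S+\sin\theta\,\widehat S\widehat K .
\]
Here $\theta$ is a continuous function of $(g,b)$, and $\theta\asymp g^{-1}\arctan(b/g)$ with constants depending only on $\la$.
\end{lem}

\begin{proof}
After a unitary conjugation, $F$ is real. Identify $\R^2$ with $\C$ and write $Fx=px+q\bar x$. After a reflection, $p=\cosh g+ib$. Then $Sx=q\bar x$ and $Kx=ibx$. Since $|p|^2-|q|^2=\det F=1$, we have $|q|^2=\sinh^2g+b^2$, and we can write
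\[
p=e^{i\phi}\cosh\ell,\qquad q=\zeta e^{i\phi}\sinh\ell,\qquad\ell>0,\quad|\zeta|=1,\quad0<\phi<\pi/2 .
\]
The polar factor of $F$ is multiplication by $e^{i\phi}$, and $|F|^tx=\cosh(t\ell)x+\zeta\sinh(t\ell)\bar x$. Multiplying out, $\al(F)$ has coefficients
\[
p'=\cosh\ell\cos\phi+i\cosh((1-2\la)\ell)\sin\phi,\qquad
q'=\zeta\big(\sinh\ell\cos\phi+i\sinh((1-2\la)\ell)\sin\phi\big).
\]
So one step replaces $b$ by $b'$ and decreases $\arg q$ by $\vartheta$, where
\begin{equation}\label{step}
b'=b\,\frac{\cosh((1-2\la)\ell)}{\cosh\ell},\qquad
\vartheta=\phi-\arctan\Big(\frac{\sinh((1-2\la)\ell)}{\sinh\ell}\tan\phi\Big).
\end{equation}
The quotient of hyperbolic sines has modulus at most $|1-2\la|<1$. As $e^\ell\le2$, we obtain $\vartheta\asymp b\asymp b'$ and $b-b'\asymp b\ell^2\asymp b(g^2+b^2)$. Hence $\vartheta\asymp\int_{b'}^b(g^2+u^2)^{-1}du$. Let $\theta$ be the sum of the angles $\vartheta$ over all steps. The series converges locally uniformly, since $b$ decays geometrically, and the integrals add up to $g^{-1}\arctan(b/g)$. The limit of $q$ is $e^{-i\theta}(\sinh g)\,q/|q|$, which is the stated formula.
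\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, item 2]
We may assume that we are in setting (L) and, after scaling, that the eigenvalue of multiplicity $m$ is $1$. By perturbing the superdiagonal of a Schur form of $M$, we find in the interior of $\cV$ a matrix $V(J\oplus R)V^{-1}$, where $J$ is the $m\times m$ Jordan block with eigenvalue $1$ and $1\notin\sigma(R)$. Put
\[
\delta=\eps^{\frac1{m+1}},\qquad L=|\log\delta|,\qquad\gamma=\delta L^{-m},\qquad
\mathcal I=[\gamma^2\delta^{m-2},\,k^2\gamma^2\delta^{m-2}],
\]
where $k$ is a large constant, fixed below in terms of $\la$. Asymptotic notation refers to $\delta\to0$ and is uniform for $s\in\mathcal I$.

Let $J(s)$ be obtained from $J$ by changing its diagonal to $(1,1,1-\delta,\dots,1-\delta)$ and its $(m,1)$ entry to $s$. Put $T(s)=V(J(s)\oplus R)V^{-1}\in\cV$. The characteristic polynomial of $J(s)$ is
\[
\chi(z)=(z-1)^2(z-1+\delta)^{m-2}-s .
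\]
It has two real roots $1+x_\pm(s)$, where $x_\pm(s)=\pm(1+o(1))(s\delta^{2-m})^{1/2}$. The other roots are within $o(\delta)$ of $1-\delta$.

Use the notation \eqref{blocks} for $\sigma'=\{1+x_\pm(s)\}$, and let $\Gamma$ be the circle $|z-1|=\delta/2$. Take $n=\lceil CL\delta^{-2}\rceil$ with $C$ large. By Proposition \ref{decay} and \eqref{res2}, $\|Z_n\|\le\delta^{2(r+2)}$ and the resolvent of $T_n(s)$ on $\Gamma$ is $O(1/\delta)$. Item 1, in setting (G), gives
\begin{equation}\label{decouple}
\ali(T(s))=N(s)+O(\delta^2),\qquad N(s)=\ali(F_n(s))\oplus\ali(F_n'(s)).
\end{equation}

\emph{Step 1: the block $F_n(s)$ is far from normal and varies slowly.} Put $W(s)=(T_n(s)-I)E_n(s)$. Cauchy's formula and \eqref{df} give
\begin{equation}\label{Wup}
\|W\|\lesssim\delta,\qquad\|dW/ds\|\lesssim\delta n^{\frac{m+1}2}+n^{\frac{m-1}2}\lesssim\delta^{-m}L^{\frac{m+1}2}.
\end{equation}
The $(1,m)$ entry of $(z-J(s))^{-1}$ is $1/\chi(z)$, and
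\[
\frac1{2\pi i}\oint_\Gamma\frac{z-1}{\chi(z)}\,dz=(1+o(1))\,\delta^{2-m}.
\]
So $\|(T(s)-I)E_0(s)\|\gtrsim\delta^{2-m}$. Conjugating by $G_n$, we get
\[
\|W\|\gtrsim\delta^{2-m}n^{-\frac{m-1}2}\gtrsim\delta L^{-\frac{m-1}2},\qquad\text{so that}\quad\gamma=o(\|W\|).
\]
Let $Y(s)$ be the traceless part of $F_n(s)$, extended by zero to $\C^r$. Then $Y=W+O(\gamma)$. Apply Lemma \ref{two} to $F_n(s)/\sqrt{\det F_n(s)}$, and extend $S$, $K$ and $\Sigma$ by zero as well. Here $g=(1+o(1))(s\delta^{2-m})^{1/2}=O(\gamma)$. The identity $\|S\|^2=\sinh^2g+b^2$ then shows that $\|S\|\asymp b\asymp\|Y\|$. In particular $b/g\to\infty$, and $\theta(s)\asymp1/g$ with constants depending only on $\la$.

\emph{Step 2: the angle varies quickly.} At the two ends of $\mathcal I$ we have $g\sim\gamma$ and $g\sim k\gamma$. If $k$ is large, the values of $\theta$ there differ by at least $c/\gamma$. By continuity, there are at least $c'/\gamma$ nonoverlapping subintervals across which $\theta$ changes by exactly $\pi$. The shortest of them, $[s_1,s_2]$, satisfies
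\[
s_2-s_1\lesssim\gamma^3\delta^{m-2}=\eps L^{-3m}.
\]
Hence $\|T(s_1)-T(s_2)\|\le\eps$. By \eqref{Wup}, $Y(s_1)-Y(s_2)=O(\gamma)=o(\|Y(s_1)\|)$. So $\widehat S$ and $\widehat K$ change by $o(1)$, and
\[
\Sigma(s_2)=-\Sigma(s_1)+o(1).
\]
The spectral projection of $N(s)$ for $1+x_\pm(s)$ is $P_\pm(s)=(\Sigma^2\pm\Sigma)/2$. Thus $P_-(s_2)=P_+(s_1)+o(1)$. The identity
\[
P_-(s_2)\big(N(s_1)-N(s_2)\big)P_+(s_1)=\big(x_+(s_1)-x_-(s_2)\big)P_-(s_2)P_+(s_1)
\]
now gives $\|N(s_1)-N(s_2)\|\ge\gamma$. Since $\delta^2=o(\gamma)$, \eqref{decouple} completes the proof.
\end{proof}

\subsection{Singular matrices}

\begin{thm}\label{global}
There are $\alpha,C>0$, depending only on $r$ and $\Lambda$, such that
\[
\|\ali(T)-\Delta^\infty_{\la'}(T')\|\le C\big(|\la-\la'|+\|T-T'\|\big)^\alpha
\]
for all $\la,\la'\in\Lambda$ and all $T,T'\in\mat$ of norm at most $1$.
\end{thm}

In the proof, the positive constants $C,c,a,\alpha$ depend only on $r$ and $\Lambda$, and may change from line to line. Given $0<\rho\le1$, we write $x\prec y$ for $x\le C\rho^{-a}y^\alpha$. Let $\cN_\rho$ be the set of matrices $F\oplus0$, for any orthogonal decomposition of $\C^r$, such that $\|F\|\le1$ and the eigenvalues of $F$ have modulus at least $\rho$. Then
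\begin{equation}\label{Nrho}
\|\ali(Y)-\Delta^\infty_{\la'}(Y')\|\prec|\la-\la'|+\|Y-Y'\|\qquad(Y,Y'\in\cN_\rho).
\end{equation}
Indeed, we may assume $\|Y-Y'\|\le c\rho^a$. The range projections of $Y$ and $Y'$ are their Riesz projections for $|z|>\rho/2$, so they differ by at most $C\rho^{-2r}\|Y-Y'\|$. They are conjugate by a unitary at a comparable distance from $I$. After this conjugation, \eqref{Nrho} follows from Theorem \ref{main} in setting (G), with $\kappa=2\rho^{-r}$. Ranks $0$ and $1$ are trivial.

\begin{lem}\label{deflate}
Let $\|T\|\le1$, $0<\tau\le\rho/4$ and $k=2^r$. Suppose that $T$ has no eigenvalue with modulus in $(\tau,\rho)$. Then some $Y\in\cN_\rho$ satisfies
\[
\|T_k-Y\|+\|\ali(T)-\ali(Y)\|\prec\tau .
\]
\end{lem}

\begin{proof}
We may assume $\tau\le c\rho^a$ with $a$ as large as needed, since otherwise $Y=0$ works. Let $\sigma'$ consist of the eigenvalues of modulus at least $\rho$, and let $j$ be their total multiplicity. If $j=r$, take $Y=T_k$. Otherwise, with the notation \eqref{blocks}, put $Y_n=F_n\oplus0\in\cN_\rho$. We show that $Y=Y_k$ works. On the circle $|z|=\rho/2$, any contraction with the spectrum of $T$ has resolvent bounded by $C\rho^{-r}$.

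The matrix $\wedge^{j+1}T$ has size $d\le2^r$ and spectral radius at most $\tau$. By the Cayley--Hamilton theorem, its $d$-th power has norm at most $2^d\tau$. Applying item 2 of Proposition \ref{basic} $d-1$ times gives
\[
s_{j+1}(T_{k-1})^{j+1}\le\|\wedge^{j+1}T_{k-1}\|\prec\tau .
\]
(Exterior powers are used in this way in \cite{An}.) Let $Q$ be the orthogonal projection onto the span of $j$ leading eigenvectors of $|T_{k-1}|$. The definition of $\al$ gives $\|T_k-QT_kQ\|\prec\tau$. So the Riesz projection of $QT_kQ$ for $|z|>\rho/2$ is at distance $\prec\tau$ from $E_k$. It has rank $j$, and therefore equals $Q$. It follows that $\|Z_k\|\prec\tau$ and $\|T_k-Y_k\|\prec\tau$.

The map $Z\mapsto F_nZ-ZF_n'$ has norm at most $2$, and its eigenvalues have modulus at least $\rho/2$. Also $\|F_n^{-1}\|\le\rho^{-r}$. Hence $\|H_n^*F_n\|_2\ge c\rho^a\|Z_n\|_2$, and Lemma \ref{drop} gives
\begin{equation}\label{geo}
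\|Z_{n+1}\|_2\le(1-c\rho^a)\|Z_n\|_2 .
\end{equation}
By item 3 of Proposition \ref{basic}, $\|T_{n+1}-\al(F_n)\oplus\al(F_n')\|\prec\|Z_n\|$. Apply to both matrices the function equal to $z$ for $|z|>\rho/2$ and to $0$ for $|z|<\rho/2$. This gives $\|T_{n+1}E_{n+1}-\al(Y_n)\|\prec\|Z_n\|$, and so $\|Y_{n+1}-\al(Y_n)\|\prec\|Z_n\|$. By \eqref{Nrho} and \eqref{geo},
\[
\sum_{n\ge k}\|\ali(Y_{n+1})-\ali(Y_n)\|\prec\tau .
\]
Finally, $Y_n$ converges to the normal matrix $\ali(T)P\in\cN_\rho$. By \eqref{Nrho}, so does $\ali(Y_n)$. This matrix is within $\tau$ of $\ali(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $\eps=|\la-\la'|+\|T-T'\|$ be small, and let $q>r$ be a constant to be chosen. One of the $r+1$ intervals $(\eps^{q^{-i}},\eps^{q^{-i-1}})$, $1\le i\le r+1$, contains the modulus of no eigenvalue of $T$. Write it as $(\rho^q,\rho)$. The eigenvalues of $T'$ are within $C\eps^{1/r}\le\rho^q$ of $\sigma(T)$, so their moduli avoid $(2\rho^q,\rho/2)$.

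Lemma \ref{deflate} provides $Y,Y'\in\cN_{\rho/2}$ for $(\la,T)$ and $(\la',T')$. The $k$-th iterate is H\"older by Proposition \ref{basic}, and $\eps\le\rho^q$. Hence $\|Y-Y'\|\prec\rho^q$. By \eqref{Nrho},
\[
\|\ali(T)-\Delta^\infty_{\la'}(T')\|\le C\rho^{q\alpha-a},
\]
where $a$ and $\alpha$ do not depend on $q$. Choose $q\ge(a+1)/\alpha$. The right side is then at most $C\rho\le C\eps^{q^{-r-2}}$.
\end{proof}

\begin{rem}
We have not optimized the exponent in Theorem \ref{global}, but it cannot be independent of $\Lambda$. Let $\la>1/2$ and $T(\eps)=\sm{1&-1\\0&\eps}$. Formula \eqref{step} requires no bound on the norm, so it applies to $T(\eps)/\sqrt\eps$. Initially $\phi=\pi/4+O(\eps)$, $\arg q=-\pi/4+O(\eps)$ and $e^{-2\ell}\asymp\eps$. Thus the first angle satisfies $\vartheta-\pi/4\asymp\eps^{1-\la}$. At every step $e^{-2\ell}\le\eps$, so $\tan\phi$ is multiplied by $O(\eps^{1-\la})$, while $0<\vartheta<2\phi$. Hence $\theta-\pi/4\asymp\eps^{1-\la}$, and
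\[
\|\ali(T(\eps))-\ali(T(0))\|\asymp\eps^{1-\la}.
\]
\end{rem}

\section{Smoothness and dependence on $\la$}

\subsection{Arbitrary similarity orbits}

\begin{thm}\label{smooth}
\begin{enumerate}
\item Let $\Gamma$ be a circle. The spectral projection of $\ali(T)$ for the interior of $\Gamma$ is a $C^\infty$ function of $(\la,T)$ on $(0,1)\times\{T\in\gl:\sigma(T)\cap\Gamma=\varnothing\}$.
\item For every $T\in\mat$, the map $(\la,S)\mapsto\ali(S)$ is $C^\infty$ on $(0,1)\times\orb T$.
\end{enumerate}
\end{thm}

\begin{proof}
1. Put $\Phi(\la,T)=(\la,\al(T))$. By Theorem \ref{key}, $\|D\Phi^n\|$ grows at most polynomially in $n$, uniformly on the compact invariant set $\Lambda\times\cK_\kappa$. The same holds for $D^k\Phi^n$, by induction on $k$. Indeed, $D^k\Phi^{n+1}=(D\Phi\circ\Phi^n)D^k\Phi^n+R_n$, where $R_n$ is a polynomial with bounded coefficients in the lower derivatives of $\Phi^n$. So, for $k\ge2$,
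\[
D^k\Phi^n=\sum_{j<n}(D\Phi^{n-j-1}\circ\Phi^{j+1})R_j .
\]
Let $E_n$ be the Riesz projection of $T_n$ for the interior of $\Gamma$, and put $u_n=E_{n+1}-E_n$. On a small ball of parameters, every $C^k$ norm of $u_n$ grows at most polynomially. Its $C^0$ norm decays exponentially, by Proposition \ref{decay}. The interpolation inequality $\|u\|_{C^k}^2\le C_k\|u\|_{C^0}\|u\|_{C^{2k}}$ shows that $\sum u_n$ converges in every $C^k$.

2. By item 1, $\ali$ is smooth along any smooth family of invertible matrices with a fixed spectrum. In general we reduce to this case, as in \cite{AMS,APS2}. Along a smooth family of constant rank, $\al(S)=|S|^\la S|S|^{-\la}$ is smooth, the powers being Cauchy integrals around the nonzero eigenvalues of $S^*S$. By Proposition \ref{basic}, $\rk S_n=\rk T^{n+1}$ for all $S\in\orb T$. So $S_r$ is a smooth function of $(\la,S)$. Since $\rk S_r=\rk S_{r-1}$, we have $S_r=F\oplus0$ on $(\ker S_{r-1})^\perp\oplus\ker S_{r-1}$, with $F$ invertible. In a smooth local orthonormal frame, $F$ is a smooth family with a fixed spectrum.
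\end{proof}

\subsection{Orbits on which the limit does not depend on $\la$}

Call $T$ \emph{rigid} if $\la\mapsto\ali(S)$ is constant for every $S\in\orb T$. In that case we denote the constant value by $\Pi(S)$.

\begin{thm}\label{rigid}
A matrix $T$ is rigid if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\sigma(T)$ is a single point;
\item[(b)] $T$ is diagonalizable and $\sigma(T)=\{d_1,d_2\}$ with $|d_1|=|d_2|$;
\item[(c)] $\sigma(T)=\{0,d\}$ and $\rk T=\rk T^2$.
\end{itemize}
\end{thm}

For invertible diagonal matrices, this is the conjecture in \cite[Section 4.4]{APS2}. That paper proves the sufficiency of (b), and that the eigenvalues of a rigid invertible diagonal matrix have equal moduli. Our proof of necessity uses the endpoints $\la=0$ and $\la=1$, although the iteration need not converge at the latter.

\begin{lem}\label{commute}
Let $S=UA$ be invertible and rigid, where $A=|S|=e^X$ with $X$ Hermitian. Let $K$ be the solution of
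\begin{equation}\label{K}
KA+AK=[U^*XU,A].
\end{equation}
Then $U$ and $K$ commute with $\Pi(S)$.
\end{lem}

\begin{proof}
For every $\la\in(0,1)$ we have $\Pi(\al(S))=\Pi(S)$. The map $\Pi=\Delta_{1/2}^\infty$ is continuous, and $\al(S)\to U^*SU$ as $\la\to1$. Hence $U^*\Pi(S)U=\Pi(S)$.

Applied to $\al(S)$, this shows that the polar factor $U_\la$ of $\al(S)=e^{\la X}Se^{-\la X}$ commutes with $\Pi(S)$. Write the derivative of $U_\la$ at $\la=0$ as $UK$, with $K^*=-K$. Then $K$ commutes with $\Pi(S)$. Differentiating the polar decomposition gives $KA+\dot A=(U^*XU-X)A$, with $\dot A$ Hermitian. Subtracting the adjoint yields \eqref{K}.
\end{proof}

\begin{lem}\label{similar}
Suppose that $F\oplus(1)$ is rigid, where $F$ is invertible and $1\notin\sigma(F)$. Let $U_F,X_F,K_F$ be the matrices of Lemma \ref{commute} for $F$. Then $U_F-I$ is invertible, and $U_F^*X_FU_F-K_F$ is similar to $X_FU_F^*$.
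\end{lem}

\begin{proof}
For $S$ in the orbit, let $P(S)$ be the spectral projection of $\Pi(S)$ for the eigenvalue $1$. It is smooth by Theorem \ref{smooth}, and it commutes with $U$ and $K$. We differentiate at $F\oplus(1)$, where $P=0\oplus(1)$.

Every block off-diagonal matrix is tangent to the orbit there, because $1\notin\sigma(F)$. The diffeomorphism $(U,X)\mapsto Ue^X$ commutes with conjugation by $I\oplus(-1)$. So we may prescribe off-diagonal velocities $\dot U$ and $\dot X$ with arbitrary upper right blocks $w$ and $x$. The matrix $\dot P$ is Hermitian and off-diagonal; call its upper right block $v$. Differentiating $[U,P]=0$ gives $w+(U_F-I)v=0$. As $w$ is arbitrary, $U_F-I$ is invertible.

Now take $w=0$. Then $\dot P=0$, so $[K,P]=0$ forces the upper right block of $\dot K$ to vanish. That of $\dot A$ is $\varphi(X_F)x$, where $\varphi(t)=(e^t-1)/t>0$. The upper right block of the derivative of \eqref{K} reads
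\[
K_F\varphi(X_F)x=U_F^*X_FU_F\,\varphi(X_F)x-(e^{X_F}-I)U_F^*x .
\]
Since $x$ is arbitrary, $(U_F^*X_FU_F-K_F)\varphi(X_F)=\varphi(X_F)X_FU_F^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
In case (a) the limit is scalar. Case (b) is \cite[Prop.~4.4.6]{APS2}. In case (c), $\al(S)=F\oplus0$ on $(\ker S)^\perp\oplus\ker S$ with $\sigma(F)=\{d\}$, so the limit is $dI\oplus0$ for every $\la$.

For the converse, note that rigidity passes to scalar multiples and to direct summands. By Theorem \ref{global}, it also passes to the closure of the orbit. Thus we may erase superdiagonal entries of the Jordan form and then discard blocks. Among three distinct points of a circle, two are not antipodal. So if $T$ satisfies none of (a), (b), (c), we reach one of the four matrices below, and it suffices to show that none of them is rigid.

\smallskip
\emph{Case 1: $\diag(d,1)$ with $|d|\ne0,1$.} Apply Lemma \ref{similar} to $F=(d)$. We have $K_F=0$, $X_F\ne0$ and $X_F=X_F\overline{U_F}$. So $U_F=1$, contradicting the invertibility of $U_F-1$.

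\smallskip
\emph{Case 2: $F\oplus(1)$, where $F$ is a nonnormal $2\times2$ matrix whose eigenvalues are unimodular and different from $1$, and $\tr F\ne0$.} This covers three distinct eigenvalues of equal modulus, and also two such eigenvalues with a nontrivial Jordan block. Since $|\det F|=1$, in a suitable orthonormal basis
\[
X_F=\begin{pmatrix}\ell&0\\0&-\ell\end{pmatrix},\qquad
U_F^*X_FU_F=\begin{pmatrix}u&z\\\bar z&-u\end{pmatrix},\qquad
K_F=\tanh\ell\begin{pmatrix}0&-z\\\bar z&0\end{pmatrix},
\]
where $\ell>0$ and $u^2+|z|^2=\ell^2$. Comparing the moduli of the determinants in Lemma \ref{similar} gives
\[
\ell^2-|z|^2\tanh^2\ell=\ell^2 .
\]
So $z=0$, and $U_F^*X_FU_F=\pm X_F$. The plus sign makes $F$ normal. The minus sign makes $U_F$ off-diagonal, so that $\tr F=0$. Both are excluded.

\smallskip
\emph{Case 3: $D\oplus(0)$, where $D=\diag(d_1,d_2)$ is unitary and $d_1\ne d_2$.} Let $v=(1,2)$, $S=\sm{D&0\\v&0}$ and $A=(I+v^*v)^{1/2}=\sm{x&y\\y&z}$. Then $y\ne0$, and $x,z$ are positive and distinct. We have $\al(S)=A^\la DA^{-\la}\oplus0$. If $S$ were rigid, letting $\la\to0$ and $\la\to1$ would give $\Pi(ADA^{-1})=D$. By Lemma \ref{commute}, the polar factor of $ADA^{-1}$ would be diagonal. The two off-diagonal entries of $ADA^{-1}$ would then have the same modulus. But their ratio is $-x/z$.

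\smallskip
\emph{Case 4: $(1)\oplus\sm{0&1\\0&0}$.} Its orbit contains $S=\sm{1&1&0\\0&0&1\\0&0&0}$. The vector $y=(1,1,1)^t$ satisfies $S^*y=y$. The matrix $\al(S)$ has rank one, and its adjoint fixes $|S|^{-\la}y$, the power being taken on the range of $|S|$. Hence $\al^2(S)=\ali(S)$ is the orthogonal projection onto $\C|S|^{-\la}y$. This line varies with $\la$, because $S^*Sy=(2,2,1)^t$ is not a multiple of $y$.
\end{proof}

\section{The proof of Theorem \ref{key}.}\label{proof}

Fix $T\in\cV\subseteq\cK_\kappa$. Some ray from the origin makes an angle of at least $\pi/r$ with every eigenvalue of $T$. Take a branch of the logarithm off this ray, with $|\arg z|\le2\pi$, and use it to define powers of matrices. Let $\Gamma_0$ be the boundary of the $1/(r\kappa)$-neighborhood of $\sigma(T)$. By \eqref{res} in setting (G), the resolvents of all the $T_n$ on $\Gamma_0$ have norm $\lesssim1$. Define
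\[
h(Y)=|Y|^\la Y^{-\la},\qquad G_0=I,\qquad G_{n+1}=h(T_n)G_n .
\]
By induction,
\begin{equation}\label{G}
T_n=G_nTG_n^{-1},\qquad G_{n+1}=|T_n|^\la G_nT^{-\la},\qquad|\det G_n|=1 .
\end{equation}
The factor $Y^{-\la}$ does not affect the iteration. Its purpose is to cancel the exponential growth of the products $|T_{n-1}|^\la\cdots|T|^\la$.

\subsection{The size of $G_n$}

\begin{lem}\label{volume}
Let $Y=T_n$. Let $V$ be a subspace of dimension $i$, with orthogonal projection $Q$, and let $v$ be a unit vector in $\wedge^iV$. If $\eta=\|(I-Q)YQ\|$, then
\[
\log\|\wedge^ih(Y)v\|\le C\eta^2 .
\]
\end{lem}

\begin{proof}
Since $\|h(Y)\|\lesssim1$, we may assume $\eta\le c$. With respect to $V\oplus V^\perp$, put
\[
Y(s,t)=\begin{pmatrix}Y_{11}&sY_{12}\\tY_{21}&Y_{22}\end{pmatrix},\qquad
f(s,t)=\log\|\wedge^ih(Y(s,t))v\|\qquad(|s|,|t|\le1).
\]
By a Neumann series, $Y(1,0)$ has its spectrum inside $\Gamma_0$, and its inverse and its resolvent on $\Gamma_0$ have norm $\lesssim1$. These properties pass to its diagonal blocks, then to $Y(s,0)$, and then to $Y(s,t)$. By Cauchy's formula, the function $\log\|\wedge^ih(\cdot)v\|$ has second derivative $\lesssim1$ at all these matrices. Conjugation by $2Q-I$ shows that $f(-s,-t)=f(s,t)$. Hence $\partial_tf(0,0)=0$, and
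\begin{equation}\label{f11}
f(1,1)\le f(1,0)+C\eta(\|Y_{12}\|+\eta).
\end{equation}

To estimate $f(1,0)$, put $H=|Y(1,0)|^2$ and $\mathbf H=\wedge^iH$. We have $H_{11}=Y_{11}^*Y_{11}$ and $H_{21}=Y_{12}^*Y_{11}$. The mean of $\mathbf H$ in the state $v$ is $\mu=\langle\mathbf Hv,v\rangle=|\det Y_{11}|^2$. Since $V$ is invariant under $Y(1,0)$,
\[
e^{2f(1,0)}=\mu^{-\la}\langle\mathbf H^\la v,v\rangle .
\]
By Cramer's rule, the entries of $\mu H_{21}H_{11}^{-1}$ occur, up to sign, among the coordinates of $\mathbf Hv-\mu v$. So $\|\mathbf Hv-\mu v\|\gtrsim\|Y_{12}\|$. On the spectrum of $\mathbf H$, Taylor's formula gives $x^\la\le\mu^\la+\la\mu^{\la-1}(x-\mu)-c(x-\mu)^2$. Therefore $f(1,0)\le-c\|Y_{12}\|^2$. Insert this into \eqref{f11} and maximize over $\|Y_{12}\|$.
\end{proof}

\begin{prop}\label{cond}
In either setting, $\|G_n\|+\|G_n^{-1}\|\lesssim(n+1)^{(m-1)/4}$.
\end{prop}

\begin{proof}
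Let $W$ be a $T$-invariant subspace of dimension $d$. Let $s_1\ge\dots\ge s_d$ be the singular values of $G=G_n|_W$, and put $f_i(n)=\log(s_1\cdots s_i)$, with $f_0=0$. Since $GW$ is $T_n$-invariant, Lemma \ref{volume} gives $f_d(n+1)\le f_d(n)$. So $f_d(n)\le0$. For $0<i<d$ we claim that
\begin{equation}\label{toda}
f_i(n+1)-f_i(n)\le\min\big\{\log C_1,\ C_2(s_{i+1}/s_i)^2\big\},\qquad1\le C_1,C_2\lesssim1 .
\end{equation}
The first bound follows from $\|h(T_n)\|\lesssim1$. For the second, let $V$ be spanned by the first $i$ left singular vectors of $G$, and take $Q,v$ as in Lemma \ref{volume}. The identity $T_nG=GT|_W$ gives $\|(I-Q)T_nQ\|\le\kappa s_{i+1}/s_i$. The vector $v$ is a leading left singular vector of $\wedge^iG$, and the ratio of the second singular value of $\wedge^iG$ to the first is $s_{i+1}/s_i$. Hence
\[
\|\wedge^i(h(T_n)G)\|^2\le\|\wedge^iG\|^2\Big(\|\wedge^ih(T_n)v\|^2+\|\wedge^ih(T_n)\|^2(s_{i+1}/s_i)^2\Big),
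\]
and Lemma \ref{volume} proves \eqref{toda}.

Let $C_3=8C_1^4C_2$. We prove by induction on $n$ that
\[
f_i(n)\le g_i(n):=\frac{i(d-i)}4\log\big(C_3(n+1)\big)\qquad(0\le i\le d).
\]
This is clear for $n=0$ and for $i=0,d$. Assume it for $n$, and let $0<i<d$. If $f_i(n)\le g_i(n)-\log C_1$, the first bound in \eqref{toda} suffices. Otherwise, at time $n$,
\[
\log\frac{s_i}{s_{i+1}}=2f_i-f_{i-1}-f_{i+1}\ge2g_i-g_{i-1}-g_{i+1}-2\log C_1=\frac12\log\frac{C_3(n+1)}{C_1^4}.
\]
The second bound in \eqref{toda} is then at most $1/(8(n+1))\le g_i(n+1)-g_i(n)$. This closes the induction. Taking $i=1$ and $i=d-1$, we get
\begin{equation}\label{s1sd}
s_1\lesssim(n+1)^{\frac{d-1}4},\qquad s_d^{-1}\lesssim e^{-f_d(n)}(n+1)^{\frac{d-1}4}.
\end{equation}

In setting (G), take $W=\C^r$. Then $f_d(n)=0$ by \eqref{G}, and we are done.

In setting (L), group the eigenvalues of $T$ by the nearest eigenvalue of $M$. Let $W_j$ be the corresponding spectral subspaces; each has dimension at most $m$. By \eqref{res} in setting (G), the associated Riesz projections of $T$, and of all the $T_n$, have norm $\lesssim1$. Let $v_j\le1$ be the factor by which $G_n$ multiplies volume on $W_j$. Hadamard's inequality and $|\det G_n|=1$ give $\prod v_j\gtrsim1$. So each $v_j\gtrsim1$, that is, $e^{-f_d(n)}\lesssim1$ for $W=W_j$. Now apply \eqref{s1sd} to each $W_j$. To bound $G_n$, decompose vectors along the $W_j$. To bound $G_n^{-1}$, decompose them along the spectral subspaces $G_nW_j$ of $T_n$.
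\end{proof}

\subsection{The energy estimate}

Keep the branch of the logarithm fixed along the curve, and put
\[
X_n=G_n\dot TG_n^{-1},\qquad B_n=\dot G_nG_n^{-1}.
\]
Then $\dot T_n=X_n+[B_n,T_n]$, and Proposition \ref{cond} gives the required bounds for $G_n$ and $X_n$. It remains to estimate $B_n$.

Write $Y=T_n=UA$ with $A=|Y|$. Denote by $D(A^\la)[X]$ and $D(Y^{-\la})[X]$ the derivatives of $|Y|^\la$ and $Y^{-\la}$ when $Y$ moves in the direction $X$. Differentiating \eqref{G} gives $B_0=0$ and
\begin{equation}\label{rec}
B_{n+1}=\cL(B_n)+\cF(X_n)+\dot\la\,\big(\log A-A^\la(\log Y)A^{-\la}\big),
\end{equation}
where $\cL$ and $\cF$ are the real linear maps
\begin{align*}
\cL(B)&=D(A^\la)\big[[B,Y]\big]A^{-\la}+A^\la BA^{-\la},\\
\cF(X)&=D(A^\la)[X]A^{-\la}+A^\la D(Y^{-\la})[X]\,Y^\la A^{-\la}.
\end{align*}
We have $\|\cF(X)\|\lesssim\|X\|$. By unitary equivariance, $\cL(B)=B$ if $B^*=-B$. For Hermitian $\beta$, put
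\[
e(\beta)=\|[\beta,U]\|_2+\|[\beta,A]\|_2 .
\]
The definition of $\cL$ shows that
\begin{equation}\label{move}
\|\cL(\beta)-\beta\|\lesssim e(\beta).
\end{equation}

Write $\re B=(B+B^*)/2$. The first inequality below is a quantitative infinitesimal form of the convexity of the distance between positive matrices \cite{CPR}. Its proof extends to nonnormal points the derivative computation of \cite[Section 5]{APS2}.

\begin{lem}\label{energy}
For every Hermitian $\beta$ and every $X$,
\[
\|\re\cL(\beta)\|_2^2\le\|\beta\|_2^2-c\,e(\beta)^2,\qquad
|\re\tr(\beta\cF(X))|\lesssim e(\beta)\|X\|.
\]
\end{lem}

\begin{proof}
Work in a basis where $A=\diag(a_i)$, and put $\beta'=U^*\beta U$. The derivative of $Y^*Y$ in the direction $[\beta,Y]$ is $2A\beta'A-\beta A^2-A^2\beta$. With $t=\log(a_i/a_j)$, the Dalecki\u\i--Kre\u\i n formula \cite[Ch.~V]{Bh} gives
\[
\cL(\beta)_{ij}=e^{\la t}\beta_{ij}+\frac{e^{\la t}-1}{\sinh t}\big(\beta'_{ij}-\beta_{ij}\cosh t\big),
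\]
where quotients are extended by continuity to $t=0$. Taking the Hermitian part replaces each coefficient by its even part in $t$. Thus
\[
(\re\cL(\beta))_{ij}=p\beta_{ij}+q\beta_{ij}',\qquad
p=\frac{\sinh((1-\la)t)}{\sinh t}\le1-\la,\qquad q=\frac{\sinh(\la t)}{\sinh t}\le\la .
\]
Since $|t|\le2\log\kappa$, we have $pq\ge c$ and $p+q=\cosh((\frac12-\la)t)/\cosh\frac t2\le1-ct^2$. Sum the identity
\[
|p\beta_{ij}+q\beta_{ij}'|^2=(p+q)\big(p|\beta_{ij}|^2+q|\beta_{ij}'|^2\big)-pq\,|\beta_{ij}-\beta_{ij}'|^2
\]
over $i,j$. The first inequality follows, because $\|\beta'\|_2=\|\beta\|_2$, $\|\beta-\beta'\|_2=\|[\beta,U]\|_2$ and $\sum t^2|\beta_{ij}|^2\gtrsim\|[\beta,A]\|_2^2$.

For the second, write $\equiv$ for equality up to an error $\lesssim e(\beta)\|X\|$. Inside a trace, $\beta$ may be moved across powers and resolvents of $Y$, $Y^*$ and $A^2$ at this cost. For $f(z)=z^{-\la}$, Cauchy's formula and cyclicity of the trace therefore give
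\begin{align*}
\tr\big(\beta A^\la D(Y^{-\la})[X]Y^\la A^{-\la}\big)
&\equiv\frac1{2\pi i}\oint_{\Gamma_0}f(z)\tr\big(\beta(z-Y)^{-1}X(z-Y)^{-1}Y^\la\big)\,dz\\
&\equiv\tr\big(\beta f'(Y)Y^\la X\big)=-\la\tr(\beta Y^{-1}X).
\end{align*}
The same argument, applied to the function $z^{\la/2}$ of $A^2$, gives
\[
\tr\big(\beta D(A^\la)[X]A^{-\la}\big)\equiv\frac\la2\tr\big(\beta A^{-2}(Y^*X+X^*Y)\big)\equiv\la\re\tr(\beta Y^{-1}X),
\]
since $A^{-2}Y^*=Y^{-1}$. The real parts of the two contributions cancel.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{key}]
Put $\beta_n=\re B_n$, and let $e_n=e(\beta_n)$, computed at $Y=T_n$. By linearity we may treat the variations of $T$ and of $\la$ separately.

Suppose first that $\dot\la=0$. Then $\beta_{n+1}=\re\cL(\beta_n)+\re\cF(X_n)$. Expand the square, and use \eqref{move} and Lemma \ref{energy}:
\[
\|\beta_{n+1}\|_2^2\le\|\beta_n\|_2^2-ce_n^2+Ce_n\|X_n\|+C\|X_n\|^2\le\|\beta_n\|_2^2-\frac c2e_n^2+C'\|X_n\|^2 .
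\]
Since $\beta_0=0$, summation gives
\[
\sum_{k<n}e_k^2\lesssim\sum_{k<n}\|X_k\|^2\lesssim\eps^2n^m .
\]
By \eqref{rec} and \eqref{move}, $\|B_{k+1}-B_k\|\lesssim e_k+\|X_k\|$. The Cauchy--Schwarz inequality now gives $\|B_n\|\lesssim\eps n^{(m+1)/2}$.

Suppose next that $\dot T=0$. Then $X_n=0$, and the last term of \eqref{rec} has norm $\lesssim\eps$. Lemma \ref{energy} gives first $\|\beta_n\|_2\lesssim\eps n$, and then
\[
\|\beta_{n+1}\|_2^2\le\|\beta_n\|_2^2-ce_n^2+C\eps^2(n+1).
\]
Hence $\sum_{k<n}e_k^2\lesssim\eps^2n^2$, and $\|B_n\|\lesssim\sum_{k<n}(e_k+\eps)\lesssim\eps n^{3/2}$. Since $m\ge2$, the proof is complete.
\end{proof}

\end{document}
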